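\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Traveling wave and linear growth in the Ward--King model of tumor spheroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After an exponential phase, the radius of a multicellular spheroid is observed to increase at a constant speed. The model of Ward and King (1997) explains this with three ingredients: living cells, dead cells which keep a fraction $\delta$ of their volume, and a diffusing nutrient. Its traveling wave, and the linear growth of its solutions, have been known from simulations and formal expansions.

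We prove that the model has exactly one traveling wave, for general monotone rates and every $\delta\in(0,1]$. We also prove that, in any dimension, the radius $S(t)$ of every spheroid grows linearly and that the living cells gather in a rim of bounded width. When either $\delta$ or the death rate is small, every spheroid converges to the wave and $S(t)=\sigma t+O(\ln t)$, where $\sigma$ is the wave speed. The main tool is a shooting on the nutrient flux, with the mass of living cells as the space variable.
\end{abstract}

\noindent{\bf Key words:} tumor spheroid; necrotic core; traveling wave; free boundary.\\[3pt]
{\bf Mathematical Classification numbers:} 35C07; 35R35; 35B40; 92C50.

\section{Introduction}

Multicellular spheroids are the usual laboratory model of an avascular tumor. Once a necrotic core has formed, their radius increases for a long time at a nearly constant speed \cite{CZ,Bru}. Continuum descriptions are of two kinds, see \cite{RCM}. In the first, which goes back to \cite{Gr}, the tumor is divided beforehand into homogeneous layers. In the second, the proportion of living cells is an unknown, and the layers have to emerge from the dynamics.

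The reference model of the second kind is due to Ward and King \cite{WK1}. The tumor is a ball of radius $S(t)$ in $\mathbb R^d$. The volume fraction $n$ of living cells, the radial velocity $v$ and the nutrient concentration $c$ satisfy, for $0<r<S(t)$,
\beq\label{WK}
\left\{\begin{array}{l}
\p_t n+r^{1-d}\p_r(r^{d-1}nv)=a(c)\,n,\\[1mm]
r^{1-d}\p_r(r^{d-1}v)=b(c)\,n,\\[1mm]
r^{1-d}\p_r(r^{d-1}\p_r c)=k(c)\,n,\\[1mm]
v=\p_rc=0\ \text{ at } r=0,\qquad c=1,\quad S'=v\ \text{ at } r=S(t).
\end{array}\right.
\eeq
Cells divide at the rate $k_+(c)$, die at the rate $k_-(c)$ and consume nutrient at the rate $k(c)$. A dead cell keeps a fraction $\delta\in(0,1]$ of its volume, so that
$$
a=k_+-k_-,\qquad b=a+\delta k_- .
$$
Related equations describe the active and inert biomass of a biofilm \cite{WG}.

To keep track of the size of the death rate, we write $k_-=\e g$ with $0<\e\le1$. We assume that $k_+$, $g$, $k$ belong to $C^1([0,1])$ and that, for some $K>0$,
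\beq\label{hyp}
\begin{array}{c}
k_+(0)=k(0)=0,\qquad k_+'>0\ \text{on }(0,1],\qquad k'\ge0,\qquad k_+\le Kk,\\[1mm]
g>0,\qquad g'\le0,\qquad g(1)<k_+(1).
\end{array}
\eeq
The last inequality says that the population grows at the outer concentration. When it holds, \eqref{hyp} covers the rates of \cite{WK1},
$$
k_+=\frac{c^\alpha}{c_+^\alpha+c^\alpha},\qquad
g=B\Big(1-\frac{\theta\,c^{\alpha'}}{c_-^{\alpha'}+c^{\alpha'}}\Big),\qquad k=\beta k_+,
$$
with $\alpha,\alpha'\ge1$ and $0\le\theta\le1$.

The simulations of \cite{WK1} show a radius which grows linearly and a profile which approaches a traveling wave. That paper computes the wave numerically and expands it formally for small death rates. The rigorous theory has mostly treated models in which dead material is removed, so that the tumor can reach a steady state. We refer to \cite{CF1} for a layered model, to \cite{CF2,CF3,CCF} for systems with several cell types, and to \cite{Cui} for a modified form of \eqref{WK}. Traveling waves have been built for Hele-Shaw models, whose proliferative rim is saturated \cite{PTV,FHLZ}, and studied by asymptotic and numerical methods in multiphase models \cite{JOBF}. For \eqref{WK}, to our knowledge, neither the existence of the wave, nor its uniqueness, nor the linear growth has been proved.

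Our starting point is an idea of Perthame, Tang and Vauchelet \cite{PTV}. To solve the nutrient equation in a necrotic tail, they take the cell density as the variable, which brings the half-line to a bounded interval. The admissible slope of the nutrient is then the frontier between two types of solutions of a Cauchy problem. In their model the density in the tail is explicit, and the speed comes from a further fixed point. Here the density is coupled to the nutrient everywhere. We use instead the cumulated mass of living cells and shoot across the whole tumor. The speed then disappears from the problem and the solutions are ordered, which gives uniqueness. The same variable controls the evolution problem.

We introduce this variable in Section~\ref{sec:mass}. In Section~\ref{sec:TW} we prove existence and uniqueness of the wave, and in Section~\ref{sec:lin} linear growth for all spheroids. Neither result needs a smallness assumption. In Section~\ref{sec:cv} we prove convergence to the wave, for all initial data, when $\delta\e$ is small. We do not prove convergence when $\delta$ and $\e$ are both of order one.

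\section{The living mass as a space variable}
\label{sec:mass}

We consider classical solutions of \eqref{WK}, defined for all $t\ge0$, with $n(\cdot,0)\in C^1$ and $0<n(\cdot,0)\le1$. Such solutions are built by characteristics and a contraction argument, as in \cite{CF2}, and our statements apply to any of them. In a material element the living volume has the growth rate $a(c)$ and the dead volume increases, hence $0<n\le1$ at all times. By the maximum principle, $0<c\le1$ and $\p_rc\ge0$.

We measure the living volume and the total volume which lie above the radius $r$, per unit of surface area:
$$
m=S^{1-d}\int_r^Sn\,\rho^{d-1}d\rho,\qquad y=S^{1-d}\int_r^S\rho^{d-1}d\rho .
$$
Then $(S-r)/d\le y\le S-r$, and $m$ ranges over an interval $[0,M(t)]$. We also set
$$
u=\frac1n=\p_my\ge1,\qquad Y=y-m,\qquad \xi=\frac mM,\qquad N=S^{d-1}M .
$$
Thus $Y$ is the dead volume above $r$, and $\xi\in[0,1]$ is the fraction of the living cells above $r$. With $Q=(r/S)^{d-1}\p_rc$, the equation for the nutrient becomes
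\beq\label{nut}
\p_mc=-\omega\,Q\,u,\qquad Q=\int_m^Mk(c)\,dm',\qquad \omega=(S/r)^{2(d-1)}\ge1 .
\eeq

We denote by a dot the derivative along the trajectories of $v$. With $h=(d-1)S'/S$, the first two equations of \eqref{WK} give
\beq\label{lag}
\dot m=\int_0^ma(c)\,dm'-hm,\qquad \dot u=b(c)-a(c)u,\qquad \dot Y=\delta\int_0^mk_-(c)\,dm'-hY .
\eeq
If $\bar a=\int_0^1a(c)\,d\xi$, we also have
\beq\label{glob}
S'=\int_0^Mb(c)\,dm,\qquad M'=(\bar a-h)M,\qquad \dot\xi=\Phi:=\int_0^\xi\big(a(c)-\bar a\big)\,d\xi' .
\eeq

Two bounds on the nutrient will be useful. Since $\p_{rr}c\le k(c)$, multiplication by $\p_rc$ gives
\beq\label{q0}
\p_rc\le q_0:=\Big(2\int_0^1k(s)\,ds\Big)^{1/2},\qquad\text{hence}\qquad \int_0^Mk_+(c)\,dm\le Kq_0 .
\eeq
Next, let $N_r=\int_0^rn\rho^{d-1}d\rho$. Then $\p_rc\le k(1)\min(r,r^{1-d}N_r)$, so that
\beq\label{core}
\p_rc\le k(1)\,N_r^{1/d}.
\eeq

\section{Traveling waves}
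\label{sec:TW}

A traveling wave is a planar solution which depends only on the depth $y\geq0$ below a surface moving at a speed $\sigma$, the necrotic core being at rest. With $w=\sigma-v$, it solves
\beq\label{TW}
\left\{\begin{array}{l}
(wn)'=a(c)n,\qquad w'=b(c)n,\qquad c''=k(c)n,\qquad y>0,\\[1mm]
w(0)=0,\qquad c(0)=1,\qquad w(+\infty)=\sigma .
\end{array}\right.
\eeq
We ask that $0\le c\le1$, and that $n$ is continuous, nonnegative and integrable, with $n(0)>0$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{th:TW}
Assume \eqref{hyp}. For all $\delta,\e\in(0,1]$, the system \eqref{TW} has exactly one solution $(\sigma,n,w,c)$. Its speed is
$$
\sigma=\delta\int_0^\infty k_-(c)\,n\,dy>0 .
$$
The functions $n$ and $c$ are decreasing and $n(0)=a(1)/b(1)$. As $y\to\infty$, $c$ tends to a limit $c_\infty>0$ with $a(c_\infty)<0$, and $n'/n\to a(c_\infty)/\sigma$.
\end{theorem}

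\noindent{\bf Proof.} We write the problem in the variable $m$, where it has a single free parameter, the flux $q=-c'(0)$. We then shoot on $q$.

\medskip
\noindent{\em Step 1. Reduction to a bounded interval.} Consider a solution of \eqref{TW}. The function $c$ is convex and bounded, so $Q=-c'$ is nonnegative and tends to $0$. Moreover $c>0$, since $c$ and $c'$ cannot vanish together.

The flux $J=wn=\int_0^ya(c)n$ is integrable and has a limit, which is therefore $0$. Because $a(c(y))$ is nonincreasing and positive near $0$, the function $J$ first increases and then decreases to $0$. Hence $J\ge0$, and
$$
w=J+\delta\int_0^yk_-(c)n>0\qquad\text{for }y>0 .
$$
The equation $J'=a(c)J/w$ now shows that $J>0$ for all $y>0$. Thus $n>0$ and $Q>0$.

We can take $m=\int_0^yn\in[0,M)$ as the variable. We find $c(0)=1$ and
\beq\label{shoot}
\frac{dc}{dm}=-Qu,\qquad Q=q-\int_0^mk(c),\qquad J=\int_0^ma(c),\qquad u=1+\frac\delta J\int_0^mk_-(c),
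\eeq
together with
\beq\label{end}
J>0,\ \ Q>0\ \text{ on }(0,M),\qquad J(M)=Q(M)=0 .
\eeq

Conversely, consider a solution of \eqref{shoot}--\eqref{end} with $c>0$. Since $J\le C(M-m)$, the function $y=\int_0^mu$ maps $[0,M)$ onto $[0,\infty)$. Then $n=1/u$ and $w=uJ$ give a solution of \eqref{TW}, with $\sigma=\delta\int_0^Mk_-(c)\,dm$.

\medskip
\noindent{\em Step 2. The shooting.} We extend the rates by constants outside $[0,1]$ and view \eqref{shoot} as a Cauchy problem with a parameter $q\ge0$. The quantity $(u-1)/\delta$ is the quotient of the mean values of $k_-(c)$ and $a(c)$ on $[0,m]$. Since $a(1)>0$, it is a Lipschitz function of $c$ in the uniform norm, for $c$ close to $1$. The contraction principle gives a unique local solution, continuous with respect to $q$. It extends, as the solution of a regular differential system, as long as $J>0$.

For $q>0$, let $(0,\ell)$ be the largest interval on which $J>0$ and $Q>0$. There $c$ decreases. Choose $\hat c>0$ with $a(\hat c)<0$. While $c\ge\hat c$, $Q$ decreases at a rate bounded from below, and afterwards $J$ does. Hence $\ell<\infty$.

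If $c\le0$ at a point of $(0,\ell)$, then $Q$ is constant from that point on. Consequently $c>0$ on $(0,\ell)$ whenever $Q(\ell)=0$. Apart from the case $J(\ell)=Q(\ell)=0$, which we are looking for, there are two possibilities.

\begin{itemize}
\item {\em Type I:} $Q(\ell)=0<J(\ell)$. Then $c(\ell)>0$, because $(c,Q)=(0,0)$ is an equilibrium of $c_m=-uQ$, $Q_m=-k(c)$. Therefore $Q$ becomes negative while $J$ is still positive. This property is stable under perturbation of $q$, it characterizes Type I, and it holds for $q=0$. The values of Type I thus form an open set which contains all small $q>0$.

\item {\em Type II:} $J(\ell)=0<Q(\ell)$. Then $u$ is not integrable near $\ell$ and $c\to-\infty$. Therefore $c$ becomes negative while $J$ and $Q$ are still positive. This property is stable and characterizes Type II. Moreover, if $Q(\ell)=0$, then
$$
\frac{q^2}2=\int_0^\ell k(c)Q\,dm\le\int_0^\ell k(c)\Big|\frac{dc}{dm}\Big|\,dm\le\frac{q_0^2}2 .
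$$
The values of Type II thus form an open set which contains all $q>q_0$.
\end{itemize}
Since $(0,\infty)$ is connected, some $q\le q_0$ is of neither type. It gives a solution of \eqref{shoot}--\eqref{end} with $M=\ell$ and $c>0$.

\medskip
\noindent{\em Step 3. Uniqueness.} Suppose that $q_1<q_2$ both give solutions of \eqref{shoot}--\eqref{end}, and set $\ell=\min(M_1,M_2)$. As $u_1(0)=u_2(0)$, we have $c_1>c_2$ for small $m>0$. As long as this inequality holds in $(0,\ell)$, the monotonicity of the rates gives
$$
Q_2-Q_1\ge q_2-q_1,\qquad J_1\ge J_2>0,\qquad u_1\le u_2 .
$$
Thus $\frac{d}{dm}(c_1-c_2)=Q_2u_2-Q_1u_1>0$, and the inequalities hold up to $\ell$. We deduce $Q_2(\ell)>0$, so that $\ell=M_1<M_2$. But then $J_1(M_1)\ge J_2(M_1)>0$, which contradicts \eqref{end}.

\medskip
\noindent{\em Step 4. The profile.} The mean value of $a(c)$ on $[0,m]$ decreases with $m$, and that of $k_-(c)$ does not decrease. Hence $u$ increases, from $u(0)=b(1)/a(1)$. The identity $J(M)=0$ forces $a(c_\infty)<0$, and $n=J/w\to0$. Therefore $n'/n=(a-bn)/w\to a(c_\infty)/\sigma$. Finally, $0\le-c'/c\le C\int_y^\infty n$, which is integrable, so $c_\infty>0$.
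\qed

\subsection{Analytical example}

The wave is explicit when $\delta=1$, division and consumption are saturated, and the death rate is affine:
$$
k_+=1,\qquad k=\beta,\qquad k_-=1-a_0+\gamma(1-c),\qquad 0<a_0<1,\quad\gamma>2a_0 .
$$
A direct substitution shows that $J=a_0m(1-m/M)$ and $c=1-\beta Mm/a_0$ solve \eqref{shoot}--\eqref{end} for $M^2=2a_0^2/(\beta\gamma)$. We obtain
$$
\sigma=a_0\sqrt{\frac2{\beta\gamma}},\qquad n(y)=a_0\,e^{-y\sqrt{\beta\gamma/2}},\qquad c_\infty=1-\frac{2a_0}\gamma>0 .
$$
These rates do not satisfy \eqref{hyp}. However Steps 1 and 3 still apply, so this is the only wave.

\section{Linear growth of spheroids}
\label{sec:lin}

From now on, $\kappa$ and $C$ denote positive constants which depend only on $d$, $k_+$, $g$ and $k$. In particular they do not depend on $\delta$, $\e$ or the initial data. Further dependence is shown by a subscript. The time after which an estimate holds may depend on all the data.

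\begin{theorem}\label{th:lin}
Assume \eqref{hyp}. For all $d\ge1$ and $\delta,\e\in(0,1]$, every solution of \eqref{WK} satisfies
$$
\kappa\,\delta\le\liminf_{t\to\infty}\frac{S(t)}t\le\limsup_{t\to\infty}\frac{S(t)}t\le C\,\delta .
$$
Moreover, let $j\ge1$. For $t$ large and all $L>0$, the fraction of the living cells which lie at a distance larger than $L$ from the surface is at most $C_{\e,j}L^{-j}$.
\end{theorem}

\noindent{\bf Proof.} We bound the living mass $M$ from above and from below. The dead volume then accumulates at a controlled rate.

\medskip
\noindent{\em Step 1. Upper bound on $M$ and unlimited growth.} Since $b\ge a$, \eqref{glob} gives
$$
M'\le\Big(1-(d-1)\frac MS\Big)\int_0^Ma(c)\,dm .
$$
The first factor lies in $[1/d,1]$ because $M\le S/d$. By \eqref{q0}, the integral is at most $Kq_0-\e g(1)M$. Hence $M\le C/\e$ for $t$ large.

The dead volume $S^d/d-N$ has derivative at least $\delta\e g(1)N$. Suppose that it is bounded. Then $N$ is integrable in time, and $|N'|\le CN$ shows that $N\to0$. Thus $S$ is bounded, and \eqref{core} gives $c\to1$ uniformly. As $a(1)>0$, $N$ is then eventually increasing, a contradiction. Therefore $S\to\infty$, and
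\beq\label{h}
|h|\le C_\e/S\to0 .
\eeq

\medskip
\noindent{\em Step 2. The proliferative layer.} Choose $c_1\in(0,1)$ such that $a_1:=k_+(c_1)-g(c_1)>0$, and set
$$
y_0=\frac{1-c_1}{d\,q_0},\qquad u_1=\frac{2k_+(1)}{a_1},\qquad m_0=\frac{y_0}{u_1}.
$$
By \eqref{q0}, we have $c\ge c_1$ and $a(c)\ge a_1$ wherever $y\le y_0$. We claim that, for $t$ large,
\beq\label{layer}
M>m_0,\qquad\text{and}\qquad u\le u_1,\quad c\ge c_1\quad\text{for }m\le m_0 .
\eeq

On the surface, $\dot u\le k_+(1)-a_1u$. We can thus find $T$ such that $|h|\le a_1/4$ for $t\ge T$, and such that $u(\cdot,T)<u_1$ on an interval $[0,\ell_0]$ with $0<\ell_0<\min(m_0,M(T))$. Set
$$
\ell(t)=\min\big(m_0,\ \ell_0e^{a_1(t-T)/2}\big).
$$
Consider a time interval starting from $T$ on which $M\ge\ell$, and $u\le u_1$ for $m\le\ell$. In the region $\{m\le\ell(t)\}$ we then have $y\le y_0$, and \eqref{lag} gives
$$
\dot m\ge\tfrac34a_1m,\qquad \dot u\le k_+(1)-a_1u .
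$$
By the first inequality, trajectories cross the curve $m=\ell(t)$ only to leave the region. In particular the center, where $m=M$, never reaches it. By the second inequality, $u$ stays below $u_1$ along the trajectories in the region. Both inequalities $M>\ell$ and $u<u_1$ therefore persist for all $t\ge T$. Since $\ell(t)=m_0$ for $t$ large, \eqref{layer} follows.

From \eqref{layer} we get $M'\ge k_+(c_1)m_0-(\e g(0)+|h|)M$. With Step 1, we conclude that for $t$ large
\beq\label{M}
\kappa\le\e M\le C .
\eeq

\medskip
\noindent{\em Step 3. The growth rate.} Let $R=(S^d-dN)^{1/d}$ be the radius of the ball whose volume is the dead volume. Then $0\le S-R\le dM$ and
$$
R'=\delta\,(S/R)^{d-1}\int_0^M\e g(c)\,dm .
$$
Since $S/R\to1$, \eqref{M} gives $\kappa\delta\le R'\le C\delta$ for $t$ large. This proves the first statement.

\medskip
\noindent{\em Step 4. The necrotic core.} We set $\mu=\xi/\e$, which is comparable to $m$ by \eqref{M}. The function $\Phi$ of \eqref{glob} is concave in $\xi$, vanishes at $0$ and $1$, and satisfies
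$$
M\Phi=\frac1M\int_0^m\!\int_m^M\big[a(c(m_1))-a(c(m_2))\big]\,dm_2\,dm_1 .
$$
For $m\le m_0/2$, \eqref{nut} and \eqref{layer} give $-\p_mc\ge Q\ge\kappa$. Also $a'\ge k_+'\ge\kappa$ on $[c_1,1]$. Hence $a(c)$ drops by at least $\kappa$ between $m_0/4$ and $m_0/2$, and $M\Phi\ge\kappa$ at $m=m_0/2$. By concavity $M\Phi\ge\kappa\min(m,1-\xi)$, which implies
\beq\label{Phi}
\Phi\ge\kappa\,\frac{\xi(1-\xi)}{1+\mu}.
\eeq

For $0<p\le1$ we introduce the weight and the norm
$$
W(\xi)=\Big(\frac\mu{1-\xi}\Big)^p(1+\mu)^3,\qquad \|f\|=\sup_{0<\xi<1}\frac{|f(\xi)|}{W(\xi)} .
$$
Since $W'/W\ge p/(\xi(1-\xi))$, the growth rate $\lambda=\dot W/W$ of the weight along trajectories satisfies
\beq\label{lambda}
\lambda\ge\frac{\kappa p}{1+\mu}\ge\frac{\kappa p\,\e}2,\qquad\qquad \frac{\mu(1+\mu)}W\le\frac1{1+\mu}\le C_p\,\lambda .
\eeq
By \eqref{lag} and \eqref{M}, $\dot Y\le C\delta\e\mu+|h|Y$. Therefore $f=Y/W$ satisfies
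$$
\dot f\le-\lambda(f-C_p\delta\e)+|h|f .
$$
The norm $\|Y\|$ is finite at each time, because $Y$ is Lipschitz in $\xi$ and vanishes at $\xi=0$. With \eqref{h}, we obtain for $t$ large
\beq\label{Y}
\|Y\|\le C_p,\qquad\text{and thus}\qquad y\le C_{\e,p}\,(1-\xi)^{-p}.
\eeq
As $y\ge(S-r)/d$, the choice $p=1/j$ gives the second statement.
\qed

\begin{remark}\label{rk:wave}
We mark the wave of Theorem~\ref{th:TW} with a star. It also satisfies \eqref{layer}, \eqref{M} and \eqref{Phi}. Indeed, its flux is at most $q_0$, so that $c_*\ge c_1$ and $u_*=w_*/J_*\le k_+(1)/a_1$ for $y\le y_0$. This gives \eqref{layer}. Next, \eqref{M} follows from $\int_0^{M_*}a(c_*)\,dm=0$, and the proof of \eqref{Phi} is unchanged. Finally, \eqref{shoot} reads $\Phi_*\p_\xi Y_*=\delta\int_0^mk_-(c_*)$, whence
\beq\label{Ystar}
0\le\p_\xi Y_*\le C\delta\,\frac{1+\mu}{1-\xi},\qquad u_*\le C\,\frac{1+\mu}{1-\xi}.
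\eeq
\end{remark}

\section{Convergence to the traveling wave}
\label{sec:cv}

We now identify the growth rate. The smallness assumption below concerns only the parameters, not the initial data. It covers small dead cells, and also the regime of slow death with an arbitrary $\delta$.

\subsection{The asymptotic speed}

\begin{theorem}\label{th:cv}
Assume \eqref{hyp} and $k'>0$ on $[0,1]$. There is $\eta>0$, depending only on $d$, $k_+$, $g$ and $k$, with the following property. If $\delta\e\le\eta$, every solution of \eqref{WK} satisfies
$$
S'(t)=\sigma+O(1/t),\qquad S(t)=\sigma t+O(\ln t),
$$
where $\sigma$ is the speed given by Theorem~\ref{th:TW}. Moreover, locally uniformly in $x\ge0$,
$$
c(S(t)-x,t)\to c_*(x),\qquad \int_0^xn(S(t)-x',t)\,dx'\to\int_0^xn_*(x')\,dx' .
$$
Without the assumption $k'>0$, the same conclusions hold for $\delta\le\delta_0$, where $\delta_0>0$ depends also on $\e$.
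\end{theorem}

\noindent{\bf Proof.} We compare the solution and the wave at equal values of $\xi$, through
$$
s=\frac M{M_*},\qquad e=|\ln s|,\qquad \varphi=c-c_*,\qquad \Delta=Y-Y_* .
$$
By \eqref{M}, we have $\kappa\le s\le C$ for $t$ large, so $e$ is comparable to $|s-1|$. We show that $e$ is damped up to a term of size $\|\Delta\|$, and that $\|\Delta\|$ is damped up to a term of size $\delta\e\,e$.

We fix $p=1/(3d)$ in the weight $W$. The symbol $\cO(1/t)$ stands for a quantity bounded by a multiple of $1/t$, with a constant which may depend on all the data. By Theorem~\ref{th:lin} and \eqref{h}, both $1/S$ and $h$ are $\cO(1/t)$.

\medskip
\noindent{\em Step 1. The effect of curvature.} We claim that
\beq\label{E}
E:=\int_{\{0<r<S\}}(\omega-1)\,Q\,dy=\cO(1/t).
\eeq
Where $r\ge S/2$, we have $\omega-1\le Cy/S$. Moreover $\int yQ\,dy=\frac12\int y^2k(c)\,dm\le C_\e$, by \eqref{Y} and because $2p<1$.

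Where $r\le S/2$, we have $y\ge S/(2d)$, so \eqref{Y} gives $1-\xi\le C_\e S^{-3d}$. Hence $N_r\le C_\e S^{-2d}$, and $\p_rc\le C_\e S^{-2}$ by \eqref{core}. The contribution of this region is at most $\int_0^{S/2}\p_rc\,dr\le C_\e/S$. This proves \eqref{E}.

\medskip
\noindent{\em Step 2. The nutrient.} We use the mass variable $z=M_*\xi$ of the wave, which is comparable to $m$ and to $\mu$. We set
$$
P=Q/s=\int_z^{M_*}k(c)\,dz' .
$$
For $1\le m\le M-1$, \eqref{nut} and $k(c)\ge\kappa c$ give
$$
c(m-1)-c(m)\ge Q(m)\ge\kappa\,c(m+1).
$$
Thus $c(m-1)\ge(1+\kappa)c(m+1)$, and $c\le Ce^{-\kappa m}$. Since $\min(1,M_*-z)\le2(1+z)(1-\xi)$, we deduce
\beq\label{decay}
k(c)\le Ce^{-\kappa z},\qquad P\le C(1-\xi)e^{-\kappa z}.
\eeq

Write $k(c)-k(c_*)=\tilde k\varphi$, with $\kappa\le\tilde k\le C$. Equation \eqref{nut} reads $\p_zc=-\omega P(s^2+s\p_zY)$, while $\p_zc_*=-Q_*u_*$. We use the identity
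$$
s^2+s\p_zY=u_*+(s-1)(s+u_*)+s\p_z\Delta ,
$$
subtract the two equations and integrate from $0$. This gives
\beq\label{phi}
\varphi(z)+\int_0^zu_*(z')\int_{z'}^{M_*}\tilde k\varphi\,dz''\,dz'=-(s-1)F_1-F_2-F_3,
\eeq
where $0\le F_3\le E$ and
$$
F_1=\int_0^z(s+u_*)P\,dz',\qquad F_2=sP\Delta+s\int_0^zk(c)\Delta\,dz' .
$$
From \eqref{Ystar}, \eqref{decay} and $W\le C(1+z)^4(1-\xi)^{-p}$, we obtain
\beq\label{F}
|F_1|\le C,\qquad |F_2|\le C\|\Delta\|,\qquad |F_2(z)-F_2(M_*)|\le Ce^{-\kappa z}\|\Delta\| .
\eeq

Let $x$ be the depth in the wave, so that $dz=n_*dx$. In this variable the left-hand side of \eqref{phi} is the operator of Lemma~\ref{lem} below, with $V=\tilde kn_*$. We can therefore write
$$
\varphi=-(s-1)\chi_1-\chi_2-\chi_3,
$$
where $\chi_i$ is the solution for the right-hand side $F_i$. Parts (i) and (ii) of the lemma, the latter with $\gamma=F_2(M_*)$, give
\beq\label{phiest}
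\|\varphi\|_\infty\le C(e+\|\Delta\|)+\cO(1/t),\qquad \int_0^{M_*}|\chi_2|\,dz\le C\|\Delta\|,\qquad \|\chi_3\|_\infty=\cO(1/t).
\eeq

Next, $dF_1/dx=(1+sn_*)P$ decreases to $0$, because $n_*$ and $P$ do. More precisely, $-d^2F_1/dx^2\ge k(c)n_*$. By part (iii) of the lemma, $\chi_1\ge0$ and $-\chi_1''+V\chi_1\ge k(c)n_*$.

By \eqref{layer} and Remark~\ref{rk:wave}, there is a fixed $x_0>0$ such that $c\ge c_1$, $c_*\ge c_1$ and $n_*\ge1/u_1$ for $x\le x_0$. On $(0,x_0)$ we thus have $-\chi_1''+C\chi_1\ge\kappa$, and the maximum principle yields
\beq\label{chi1}
\chi_1\ge\kappa\,x(x_0-x)\qquad\text{for }0\le x\le x_0 .
\eeq

\medskip
\noindent{\em Step 3. The living mass.} Write $a(c)-a(c_*)=\tilde a\varphi$. Then $0\le\tilde a\le C$, and $\tilde a\ge\kappa$ for $x\le x_0$. Since $\int a(c_*)\,dz=0$, \eqref{glob} gives
$$
(\ln s)'=\frac1{M_*}\int_0^{M_*}\tilde a\,\varphi\,dz-h .
$$
By \eqref{chi1} and $\chi_1\ge0$, we have $\int\tilde a\chi_1\,dz\ge\kappa$. With \eqref{phiest} and \eqref{M}, we conclude that
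\beq\label{ie}
e'\le-\kappa\e\,\big(e-C\|\Delta\|-\cO(1/t)\big).
\eeq

\medskip
\noindent{\em Step 4. The dead volume.} Along a trajectory, \eqref{lag} and Remark~\ref{rk:wave} give
$$
\dot\Delta=\delta\e\Big(M\int_0^\xi g(c)\,d\xi'-M_*\int_0^\xi g(c_*)\,d\xi'\Big)-(\Phi-\Phi_*)\,\p_\xi Y_*-hY .
$$
The first term is bounded by $C\delta\e\mu\,(e+\|\varphi\|_\infty)$. Since $|\Phi-\Phi_*|\le C\xi(1-\xi)\|\varphi\|_\infty$, the second is bounded by $C\delta\e\mu(1+\mu)\|\varphi\|_\infty$, thanks to \eqref{Ystar}. The third is $W\,\cO(1/t)$ by \eqref{Y}. Using \eqref{lambda} and \eqref{phiest}, we find that $f=|\Delta|/W$ satisfies
\beq\label{if}
\dot f\le-\lambda\,\big(f-C\delta\e\,(e+\|\Delta\|)-\cO(1/t)\big),\qquad\lambda\ge\kappa\e .
\eeq

\medskip
\noindent{\em Step 5. Conclusion.} Let a nonnegative function satisfy $f'\le-\lambda(f-B/t)$ on $[T,t_1]$, with $\lambda\ge2/T$. Then $(tf)'\le\lambda(B-tf/2)$, and so $tf\le\max(Tf(T),2B)$ on $[T,t_1]$.

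We fix $T$ large and apply this to \eqref{ie} and \eqref{if}. The quantities
$$
X_1=\sup_{[T,t_1]}t\,e(t),\qquad X_2=\sup_{[T,t_1]}t\,\|\Delta(t)\|
$$
are finite, by \eqref{Y} and \eqref{Ystar}. They satisfy
$$
X_1\le CX_2+B_0,\qquad X_2\le C\delta\e\,(X_1+X_2)+B_0,
$$
with $B_0$ independent of $t_1$. If $\delta\e\le\eta$ with $\eta$ small enough, $X_1$ and $X_2$ are therefore bounded independently of $t_1$. Hence $e$, $\|\Delta\|$ and $\|\varphi\|_\infty$ are $\cO(1/t)$, and
$$
S'-\sigma=M\int_0^1b(c)\,d\xi-M_*\int_0^1b(c_*)\,d\xi=\cO(1/t).
$$
Furthermore, $y=M\xi+Y$ converges locally uniformly on $[0,1)$ to the increasing function $M_*\xi+Y_*$, so the inverse functions converge. As $S-r-y\to0$ on bounded sets of $y$, the statements on the profiles follow.

The assumption $k'>0$ served only for \eqref{decay} and for the integral bound in \eqref{phiest}. If the constants may depend on $\e$, both follow without it, from $M_*\le C/\e$ and part (i) of the lemma. This proves the last assertion.
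\qed

\subsection{A technical lemma}

It remains to study the linear equation used in Step 2. The function $\zeta$ and the bound on its slope in the proof are those of \cite[Lemma 3.2]{PTV}, written for a general potential.

\begin{lemma}\label{lem}
Let $V\ge0$ be continuous and bounded on $[0,\infty)$, with $\int_0^\infty xV\,dx<\infty$. For $F$ continuous and bounded, the equation
$$
\chi(x)+\int_0^\infty\min(x,x')\,V(x')\chi(x')\,dx'=F(x)
$$
has a unique bounded solution. Moreover:
\begin{itemize}
\item[(i)] $\|\chi\|_\infty\le2\|F\|_\infty$;
\item[(ii)] $\displaystyle\int_0^\infty V|\chi|\le2\int_0^\infty V|F-\gamma|+|\gamma|\,\|V\|_\infty^{1/2}$ for every $\gamma\in\mathbb R$;
\item[(iii)] if $F\in C^2(0,\infty)$, $F(0)=0$, $F''\le0$ and $F'(\infty)=0$, then $\chi\ge0$ and $-\chi''+V\chi=-F''$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} The equation means that $\vartheta=F-\chi$ is bounded and solves
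$$
-\vartheta''+V\vartheta=VF,\qquad \vartheta(0)=0,\qquad\vartheta'(\infty)=0 .
$$
Since $xV$ is integrable, the equation $\zeta''=V\zeta$ has a solution with a positive limit at infinity. It is positive, convex and nonincreasing, and we normalize it by $\zeta(0)=1$. Multiplying the equation by $\zeta'$ and integrating, we find
$$
\int_0^\infty V\zeta=-\zeta'(0)\le\|V\|_\infty^{1/2}.
$$
The Green function $G$ of the problem for $\vartheta$ is built from $\zeta$ and from the solution which vanishes at $0$. It is nonnegative and symmetric, and
$$
\int_0^\infty G(x,x')V(x')\,dx'=1-\zeta(x)\in[0,1].
$$
The unique solution is thus $\chi=F-\int GVF$, which gives (i). It can also be written
$$
\chi=\gamma\zeta+(F-\gamma)-\int GV(F-\gamma).
$$
We multiply by $V$, integrate and use the symmetry of $G$ to obtain (ii). Under the assumptions of (iii), we have $-\chi''+V\chi=-F''\ge0$, $\chi(0)=0$ and $\chi'(\infty)=0$. The maximum principle gives $\chi\ge0$.
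\qed

\section{Conclusions and perspectives}

In the Ward--King model, the linear phase of growth follows from the monotonicity of the rates and from the volume left by dead cells. The living mass per unit area stays between two positive constants, so dead material is produced at a rate proportional to the area. This gives a speed of order $\delta$, uniformly in the death rate. The model has only one traveling wave, and its speed can be computed by a dichotomy on the nutrient flux at the surface.

We have identified this speed as the growth rate of all spheroids when $\delta\e$ is small. The simulations of \cite{WK1} suggest that the restriction is not needed, but our argument does not remove it. The dead volume acts on the living mass as a delayed negative feedback, and Step 5 of Section~\ref{sec:cv} needs this feedback to be weak. Convergence for all parameters remains open.

Two other questions are natural. The first is the stability of the wave under non-radial perturbations, for which a law for the velocity, such as Darcy's, has to be added. The second concerns the extension \cite{WK2}, in which necrotic material leaks out. There, one would like a rigorous criterion separating linear growth from saturation.

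\begin{thebibliography}{99}

\bibitem{Bru} A. Br\'u, S. Albertos, J. L. Subiza, J. L. Garc\'ia-Asenjo and I. Br\'u, {\em The universal dynamics of tumor growth}, Biophys. J. 85 (2003), 2948--2961.

\bibitem{CCF} X. Chen, S. Cui and A. Friedman, {\em A hyperbolic free boundary problem modeling tumor growth: asymptotic behavior}, Trans. Amer. Math. Soc. 357 (2005), 4771--4804.

\bibitem{CZ} A. D. Conger and M. C. Ziskin, {\em Growth of mammalian multicellular tumor spheroids}, Cancer Res. 43 (1983), 556--560.

\bibitem{Cui} S. Cui, {\em Existence of a stationary solution for the modified Ward--King tumor growth model}, Adv. in Appl. Math. 36 (2006), 421--444.

\bibitem{CF1} S. Cui and A. Friedman, {\em Analysis of a mathematical model of the growth of necrotic tumors}, J. Math. Anal. Appl. 255 (2001), 636--677.

\bibitem{CF2} S. Cui and A. Friedman, {\em A hyperbolic free boundary problem modeling tumor growth}, Interfaces Free Bound. 5 (2003), 159--181.

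\bibitem{CF3} S. Cui and A. Friedman, {\em A free boundary problem for a singular system of differential equations: an application to a model of tumor growth}, Trans. Amer. Math. Soc. 355 (2003), 3537--3590.

\bibitem{FHLZ} Y. Feng, Q. He, J.-G. Liu and Z. Zhou, {\em Nonsymmetric traveling wave solution to a Hele-Shaw type tumor growth model}, J. Differential Equations 440 (2025), 113433.

\bibitem{Gr} H. P. Greenspan, {\em Models for the growth of a solid tumor by diffusion}, Stud. Appl. Math. 51 (1972), 317--340.

\bibitem{JOBF} J. M. Jepson, R. D. O'Dea, J. Billingham and N. T. Fadai, {\em Pattern formation and travelling waves in a multiphase moving boundary model of tumour growth}, bioRxiv 2022.11.23.517688.

\bibitem{PTV} B. Perthame, M. Tang and N. Vauchelet, {\em Traveling wave solution of the Hele-Shaw model of tumor growth with nutrient}, Math. Models Methods Appl. Sci. 24 (2014), 2601--2626; arXiv:1401.3649.

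\bibitem{RCM} T. Roose, S. J. Chapman and P. K. Maini, {\em Mathematical models of avascular tumor growth}, SIAM Rev. 49 (2007), 179--208.

\bibitem{WG} O. Wanner and W. Gujer, {\em A multispecies biofilm model}, Biotechnol. Bioeng. 28 (1986), 314--328.

\bibitem{WK1} J. P. Ward and J. R. King, {\em Mathematical modelling of avascular-tumour growth}, IMA J. Math. Appl. Med. Biol. 14 (1997), 39--69.

\bibitem{WK2} J. P. Ward and J. R. King, {\em Mathematical modelling of avascular-tumour growth II: modelling growth saturation}, IMA J. Math. Appl. Med. Biol. 16 (1999), 171--211.

\end{thebibliography}
\end{document}
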